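# Three reflections suffice: a short proof of Markman's monodromy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markman proved that every isometry of Mukai lattices carrying one Mukai vector to another lifts, up to a sign, to a parallel transport operator between the corresponding moduli spaces of sheaves on K3 surfaces. The stabiliser of a Mukai vector thereby gives a normal subgroup of finite index in the monodromy group. We give a short proof, for the whole cohomology ring and all suitable polarisations. The main step factors an arbitrary orientation-reversing isometry into deformations, twists by line bundles, and three copies of one elementary operation: the dual of the kernel of the evaluation map.

## 1. Statements

Let $S$ be a complex projective K3 surface. Its Mukai lattice is $\widetilde H(S)=H^*(S,\mathbb Z)$, with pairing
$$((r,c,s),(r',c',s'))=cc'-rs'-r's .$$
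Its positive four-spaces are oriented by $(\operatorname{Re}\omega,\operatorname{Im}\omega,H,(1,0,-1))$, where $\omega$ is the symplectic form and $H$ is ample. For an isometry $g$, put $\varepsilon(g)=0$ if $g$ preserves this orientation and $\varepsilon(g)=1$ otherwise. The Mukai vector of a sheaf is $v(F)=\operatorname{ch}(F)\sqrt{\operatorname{td}_S}=(r(F),c_1(F),s(F))$, so that $\chi(F)=r(F)+s(F)$.

A *triple* $(S,v,H)$ consists of $S$ and the following data.

- A primitive algebraic class $v=(r,c,s)$ with $v^2\ge-2$, such that $r>0$, or $r=0$ and $c\neq0$ is effective, or $v=(0,0,1)$.
- An ample class $H$ that is *$v$-suitable*: every Gieseker $H$-semistable sheaf of class $v$ is stable.

The moduli space $M=M_H(v)$ has dimension $m=v^2+2$.

Some projective bundle $P\to M$ carries an untwisted universal family $\mathcal E$. A *universal class* is a class $u\in H^*(M,\mathbb Q)\otimes\widetilde H(S)$ whose pullback is $e^\lambda\operatorname{ch}(\mathcal E)\sqrt{\operatorname{td}_S}$ for some $\lambda\in H^2(P,\mathbb Q)$. It exists, can be chosen algebraic, and is unique up to a factor $e^\ell$ with $\ell\in H^2(M,\mathbb Q)$ [M02, §3].

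Let $D$ act by $(-1)^i$ on $H^{2i}$ of any space. Parallel transport is taken in families of irreducible holomorphic symplectic manifolds over connected, possibly reducible, bases. By gluing bases, such operators include isomorphisms and are closed under composition. Those from $M$ to itself form the monodromy group $\operatorname{Mon}(M)$ [M11, §1]. All ring isomorphisms below are graded.

Fix two triples $(S_i,v_i,H_i)$, with moduli spaces $M_i$ and universal classes $u_i$. Fix an isometry $g:\widetilde H(S_1)\to\widetilde H(S_2)$ with $gv_1=v_2$. It need not preserve Hodge structures.

**Theorem A.** *There are a parallel transport operator $f:H^*(M_1)\to H^*(M_2)$ and a class $\ell\in H^2(M_2,\mathbb Q)$ such that*
$$(fD^{\varepsilon(g)}\otimes g)\,u_1=e^\ell u_2 .$$

Apply the Mukai pairing to the $\widetilde H(S_2)$-factors, read the result as a Chern character, and put
$$\gamma(g)=c_m\big(\,((D\otimes g)u_1,\;u_2)\,\big)\in H^{2m}(M_1\times M_2,\mathbb Q).$$
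By Riemann–Roch this is Markman's class $\gamma(g,v_1)$. Let $\gamma_g:H^*(M_1,\mathbb Q)\to H^*(M_2,\mathbb Q)$ be the operator it induces.

**Theorem B** ([M08, Theorem 1.2]).

1. *The map $\gamma_g$ is a ring isomorphism of integral cohomology modulo torsion, independent of the choice of the $u_i$. The map $D^{\varepsilon(g)}\gamma_g$ is a parallel transport operator.*
2. *The map $\gamma_g$ is the unique ring isomorphism with $(\gamma_g\otimes g)u_1=e^\ell u_2$ for some $\ell$. If $u_i=\operatorname{ch}(\mathsf e_i)\sqrt{\operatorname{td}_{S_i}}$ with $\mathsf e_i\in K_{\rm top}(M_i\times S_i)$, then $\ell$ is the first Chern class of a topological line bundle, uniquely determined by $g,\mathsf e_1,\mathsf e_2$.*
3. *We have $\gamma_{g'g}=\gamma_{g'}\gamma_g$, $\gamma_{g^{-1}}=\gamma_g^{-1}$ and $\gamma_g\,c_k(M_1)=c_k(M_2)$.*
4. *If $g$ is a Hodge isometry, then $\gamma_g$ preserves Hodge structures. If also $\varepsilon(g)=0$, then $\gamma(g)$ is the $m$-th Chern class of an element of $K_{\rm alg}(M_1\times M_2)_{\mathbb Q}$. This element can be taken integral if universal sheaves exist.*

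**Theorem C** ([M08, Theorem 1.6]). *For any triple, let $\Gamma_v\subset O(\widetilde H(S))$ be the stabiliser of $v$. The homomorphism $\operatorname{mon}(g)=D^{\varepsilon(g)}\gamma_g$ maps $\Gamma_v$ onto a normal subgroup of finite index in $\operatorname{Mon}(M)$.*

### Previous work and what is new

The theorems are Markman's; only the proof is new. He later determined the monodromy on $H^2$ exactly [M10]. Onorati, Perego and Rapagnetta [OPR] gave a parallel construction on $H^2$ that uses only polarised families and allows non-primitive vectors. Bottini [Bo] reproved the deformation type of $M$ by wall-crossing. Applications of the full statement, such as [Ob], quote [M08], and I know of no other proof of it.

Markman first passes to a Hilbert scheme, along the chain of equivalences inside Yoshioka's proof of the deformation type. He then finds generators of $\Gamma_v$ and realises them by three constructions: monodromy of K3 surfaces, a Fourier–Mukai transform on an elliptic surface, and Brill–Noether duality [M08, §§6–8]. Normality comes from the Looijenga–Lunts–Verbitsky algebra [M08, §4].

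Two new arguments replace this.

- **A direct factorisation (§5).** It treats all isometries at once. It needs no generators of $\Gamma_v$, no elliptic surfaces, no non-projective surfaces and no previously constructed chain of equivalences.
- **A normality argument by Schur's lemma (§7).** It needs no Lie algebra action and no Betti numbers.

The idea of tracking universal classes along deformations and isomorphisms is Markman's, as is the formal deduction in §6. Alternating deformations, twists and reflections goes back to Mukai, O'Grady and Yoshioka. Proposition 1 is a version of Yoshioka's asymptotic stability theorem [Y, §3], which we prove directly.

## 2. Background

We quote the following results. The first describes the objects in the statements, and is quoted in the same form in [M08].

**(F1)** (Mukai, Huybrechts, O'Grady, Yoshioka; see [OG], [Y01, Theorem 8.1], [Y].) If $v^2=-2$, then $M$ is a point. Otherwise $M$ is a nonempty projective irreducible holomorphic symplectic manifold. The degree two component of $x\mapsto(u,x)$ is an isometry onto $H^2(M,\mathbb Z)$ with its Beauville form, from $v^\perp$ if $v^2>0$ and from $v^\perp/\mathbb Zv$ if $v^2=0$.

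The theorems are trivial for a point, so **from now on $v^2\ge0$**.

**(F2)** For any ample $H$, the stable locus of $M_H(v)$ is smooth of dimension $v^2+2$ [Mu]. A connected component consisting of stable sheaves is the whole moduli space of semistable sheaves [KLS, Theorem 4.1]. Hence an injective morphism from a projective manifold of dimension $v^2+2$ into the stable locus is an isomorphism onto $M_H(v)$, and its existence makes $H$ suitable.

**(F3)** For universal classes $u,u'$ on $M$, the class $c_m(((D\otimes1)u,u'))$ is the class of the diagonal. In particular the homogeneous components of the classes $(u,x)$ generate $H^*(M,\mathbb Q)$ [M02, Theorem 1 and §3]. Arbitrary factors $e^\ell$ are allowed here: that theorem also gives $c_{m-1}=0$, and $c_m(e^\ell y)=c_m(y)-\ell c_{m-1}(y)$ when $y$ has rank $m-2$.

**(F4)** In an algebraic family of polarised K3 surfaces, with $c$ a multiple of the polarisation, the moduli spaces of semistable sheaves form a projective family. It is smooth over the base at stable points, and its stable locus carries a twisted universal sheaf ([HL, §§4.3, 4.6, 6.2], [Mu]).

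**(F5)** Fix the K3 lattice $\Lambda$ and orient its positive three-spaces. A *marking* is an orientation-preserving isometry $H^2(S,\mathbb Z)\to\Lambda$. Let $c\in\Lambda$ have $c^2>0$. The marked K3 surfaces on which $c$ is ample form a family over a connected manifold $T_c$, locally pulled back from algebraic families. Explicitly, $T_c$ is one component of the period domain of $c^\perp$, minus the hyperplanes orthogonal to the $(-2)$-vectors of $c^\perp$ [Hu, Chapters 5–8].

**(F6)** Let $r>0$ and $C=\max\{2,\,r^2(v^2+2r^2)/4\}$. Let $[H,H']$ be a segment of ample classes, no point of which is orthogonal to a class $\xi\in\operatorname{Pic}S$ with $-C\le\xi^2<0$. Then slope semistability for sheaves of class $v$ is constant along the segment. Moreover, a subsheaf of equal slope in a slope-semistable sheaf of class $v$ has the same $c_1/r$ [HL, §4.C].

In this situation Gieseker stability only compares the ratios $s/r$ of such subsheaves, and twisting does not affect the comparison. So for primitive $v$, the classes $H$ and $H'$ are suitable for $v$ and its twists, and tensoring by any $B\in\operatorname{Pic}S$ gives $M_H(v)\cong M_{H'}(e^Bv)$.

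## 3. The reflection

Put $\sigma(r,c,s)=(s,c,r)$. This is an involutive isometry with $\varepsilon(\sigma)=1$.

Fix any polarised K3 surface $(S,H)$. Let $\nu>0$ generate $H\cdot\operatorname{Pic}S$. Define the degree $d(F)=c_1(F)H/\nu\in\mathbb Z$, and put $h=\nu^2/(2H^2)$. The Hodge index theorem gives $c_1(F)^2\le 2h\,d(F)^2$. A slope-stable sheaf is simple, so it has $v(F)^2\ge-2$, and therefore
$$r(F)s(F)\le h\,d(F)^2+1. \tag{1}$$

**Proposition 1.** *Let $E$ be Gieseker stable, of class $v=(r,c,s)$ and degree $d>0$. Put $k=hd^2-rs\ge v^2/2\ge0$, and suppose that*
$$s>d\,(k+r+1). \tag{2}$$
*Then $E$ is globally generated and $H^1(E)=H^2(E)=0$. The sheaf*
$$K_E=\ker\big(H^0(E)\otimes\mathcal O\to E\big)$$
*is a slope-stable vector bundle of class $(s,-c,r)$.*

*Proof.* Call a sheaf *positive* if all its nonzero torsion-free quotients have positive degree. Call it *nonpositive* if it is torsion-free and all its subsheaves have degree $\le0$. We use three elementary facts.

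- Positive sheaves have degree $\ge 0$ and $H^2=0$, and their quotients are positive.
- Every sheaf has a positive subsheaf with nonpositive quotient. A sheaf that is not positive has a slope-stable quotient $Q$ with $d(Q)\le0$.
- If $Q$ is slope-stable and $d(Q)\le0$, then any nonzero map $\mathcal O\to Q$ is an isomorphism. Call this fact $(*)$.

Put $\delta(F)=s\,d(F)-d\,s(F)$. This function is additive.

**Step 1.** *Let $F\ne0$ be positive, and let $\phi:F\to E$ have nonpositive kernel. Then $\delta(F)>0$ unless $\phi$ is an isomorphism.*

Note that $d(F)\le d(\phi F)\le d$. If $r=0$, let $F_0$ be the torsion subsheaf of $F$; it embeds in $E$. If $r>0$, then $F$ is torsion-free. In that case let $F_0$ be the part of its Harder–Narasimhan filtration with slopes $\ge d/r$. Then
$$\tfrac dr\,r(F_0)\le d(F_0)\le d(\phi F_0)\le\tfrac dr\,r(\phi F_0),$$
so $F_0$ embeds in $E$, and it has slope $d/r$ if it is nonzero. In both cases Gieseker stability gives $\delta(F_0)>0$, unless $F_0=0$ or $\phi F_0=E$, when $\delta(F_0)=0$.

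The quotient $F/F_0$ has a filtration with slope-stable factors $F_i$. Their invariants satisfy $1\le d_i\le d$ and $x:=dr_i-d_ir\ge1$. In particular $d\le x+d_ir\le xd_i(r+1)$. By (1) and (2),
$$
\begin{aligned}
dr_i\,\delta(F_i)&=sd_i(x+d_ir)-d^2r_is_i\\
&\ge xd_is-kd_i^2-d^2\\
&\ge xd_i\big(s-kd-(r+1)d\big)>0 .
\end{aligned}
$$
Adding these contributions proves the claim.

**Step 2.** *Every $E'\subset E$ of colength at most one has $H^1(E')=0$.*

Otherwise Serre duality gives a nonsplit extension $0\to\mathcal O\to F\to E'\to0$. Suppose $F$ had a slope-stable quotient of degree $\le0$. The quotient map would be nonzero on $\mathcal O$, since $E'$ is positive, and $(*)$ would split the extension. So $F$ is positive. But $d(F)=d$ and $s(F)=s(E')+1\ge s$, which contradicts Step 1.

Thus $H^1(E)=0$, and every surjection from $E$ to a skyscraper sheaf is nonzero on global sections. So $E$ is globally generated. Also $H^2(E)=0$, since $E$ is positive. As $E$ is pure of positive dimension, $K=K_E$ is locally free. It has class $(s,-c,r)$, and $H^0(K)=H^1(K)=0$.

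**Step 3.** *The bundle $K$ is slope-stable.*

Choose a saturated slope-stable subsheaf $A\subset K$ of maximal slope. Write $a$ for its rank and $-b$ for its degree. It is locally free, and $A^\vee$ has a nonzero section. Since $H^0(K)=0$, fact $(*)$ gives $b>0$. Maximality of the slope gives $a/b\ge s/d$ and $H^0(K/A)=0$. Hence $H^0(A)=H^1(A)=0$, and $W=\operatorname{Hom}(A,\mathcal O)^*$ has dimension $\chi(A)=a+s(A)$.

The inclusion $A\to H^0(E)\otimes\mathcal O$ factors through the canonical map $A\to W\otimes\mathcal O$. We obtain an exact sequence
$$0\to A\to W\otimes\mathcal O\to G\to0$$
and a nonzero map $G\to E$. Here $d(G)=b$, $s(G)=a$, $H^0(G)=W$ and $\operatorname{Hom}(G,\mathcal O)=0$. As $G$ is globally generated, $(*)$ shows that it is positive.

Let $N$ be the positive part of $\ker(G\to E)$. The kernel $A'$ of $H^0(N)\otimes\mathcal O\to N$ is a subsheaf of $A$. Since $N$ is positive,
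$$r(A')\ge h^0(N)-r(N)\ge s(N),\qquad d(A')\ge-d(N).$$
Stability of $A$ gives $d(A')\le-r(A')b/a$, so $s(N)\le d(N)a/b$. Therefore $F=G/N\neq0$ satisfies
$$s(F)\ge d(F)\,a/b\ge d(F)\,s/d .$$
By Step 1, $F\cong E$. Hence $b\ge d$, so $a\ge s$, and $A=K$. ∎

**Corollary 2.** *Suppose a triple $(S,v,H)$ satisfies $d>0$ and (2). Then $H$ is $\sigma v$-suitable, and $E\mapsto K_E^\vee$ is an isomorphism $M_H(v)\to M_H(\sigma v)$. Under it, $(D\otimes\sigma)u$ is a universal class of the target.*

*Proof.* By base change the construction works in families, so it gives a morphism. This morphism is injective, because $E$ is the cokernel of $K_E\to\operatorname{Hom}(K_E,\mathcal O)^*\otimes\mathcal O$. Now apply (F2).

Suppose a family has Mukai vector $(\alpha,\beta,\eta)$, with coefficients in the cohomology of the base. Its bundle of global sections has Chern character $\alpha+\eta$. So the family of kernels has Mukai vector
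$$(\alpha+\eta)(1,0,1)-(\alpha,\beta,\eta)=(\eta,-\beta,\alpha). \tag{3}$$
Dualising applies $D$ to both the base and $S$. ∎

## 4. Deformations and twists

Let $L=\mathbb Z\oplus\Lambda\oplus\mathbb Z$ be the abstract Mukai lattice. Consider pairs $(X,u)$, where $X$ is irreducible holomorphic symplectic and $u\in H^{\rm ev}(X,\mathbb Q)\otimes L$. Call $(X,u)$ and $(X',u')$ equivalent if $(f\otimes1)u=e^\ell u'$ for some parallel transport operator $f$ and some $\ell\in H^2(X',\mathbb Q)$. The group $O(L)$ acts on equivalence classes by
$$g[X,u]=[X,(D^{\varepsilon(g)}\otimes g)u].$$
Once the surfaces are marked, Theorem A says exactly that $g[M_1,u_1]=[M_2,u_2]$.

Let $V$ be the set of primitive $v=(r,c,s)\in L$ with $v^2\ge0$, $r>0$ and $c^2>0$. For $v\in V$, consider the locus in $T_c$ where $c$ is not $v$-suitable. It is closed and analytic by (F4). It misses the surfaces of Picard rank one by (F6). Its complement is therefore connected, and over that complement the class
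$$[v]:=[M_c(v),u]$$
is constant by (F4). This defines $[v]$. Our goal is the identity $[gv]=g[v]$, and we start with two special cases.

**Lemma 3.** *Fix $v^2$. For each $r>0$ there is $s_0(r)>0$ such that $[\sigma v]=\sigma[v]$ whenever $v=(r,c,s)\in V$ and $s\ge s_0(r)$.*

*Proof.* Compute both sides on a surface with $\operatorname{Pic}S=\mathbb ZH$. There $k=v^2/2$ and $h\ge1$, so $d\le\sqrt{k+rs}$. Thus (2) holds for large $s$, and Corollary 2 applies. ∎

Put $p=(0,0,-1)$. For $v=(r,c,s)$ we have
$$(v,p)=r,\qquad (v,\sigma p)=s,\qquad (p,\sigma p)=-1 .$$

**Lemma 4.** *If $gp=p$, $\varepsilon(g)=0$ and $v,gv\in V$, then $[gv]=g[v]$.*

*Proof.* The vector $g(1,0,0)$ is isotropic of rank one, so it equals $e^B$ for some $B\in\Lambda$. Thus $g=e^Bg_0$, where $g_0$ is an orientation-preserving isometry of $\Lambda$. The assertion for $g_0$ is just a change of marking.

It remains to show that $\mu(b)=e^{-B}[e^Bv]$ takes the same value on all vectors $b=c+rB$ with $B\in\Lambda$ and $b^2>0$. For such a $b$, consider the open cone
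$$\mathcal U(b)=\{\kappa\in\Lambda_{\mathbb R}:\ \kappa^2>0,\ b\kappa>\sqrt{b^2\kappa^2}\,\}.$$
For $\kappa\in\mathcal U(b)$, the plane spanned by $b$ and $\kappa$ has signature $(1,1)$. With $C$ as in (F6), call $\kappa$ *bad for $b$* if this plane contains some $\xi\in\Lambda$ with $-C\le\xi^2<0$ that is orthogonal to a point of $[b,\kappa]$.

Suppose that $\kappa\in\mathcal U(b)\cap(c+r\Lambda)$ is not bad. By (F5) there is a marked surface whose Picard group is the set of lattice points of the plane, and on which $b$ is ample. No $(-2)$-wall meets $[b,\kappa]$, so $\kappa$ is ample too. Tensoring by $(\kappa-b)/r$ and using (F6) gives $\mu(b)=\mu(\kappa)$.

As $\kappa$ ranges over a compact subset of $\mathcal U(b)$, the possible directions of $\xi$ range over a compact set of negative lines. So only finitely many $\xi$ occur. The bad vectors therefore lie in a locally finite union of planes.

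Now let $b,b'$ be linearly independent. Their orthogonal complement contains both positive and negative vectors, so $\kappa^2$ takes every real value on the affine space $\{\kappa b=\kappa b'=1\}$. Taking $\kappa^2$ small and positive shows that $\mathcal U(b)\cap\mathcal U(b')\ne\emptyset$. This intersection contains a nonempty open cone of vectors that are bad for neither $b$ nor $b'$. Any such cone meets $c+r\Lambda$. Hence $\mu(b)=\mu(b')$. If $b$ and $b'$ are proportional, pass through a third vector. ∎

## 5. Three reflections suffice

**Lemma 5.** *Given $x_1,x_2,x_3,y\in L$, there are $q,z\in L$ with*
$$q^2=0,\qquad (q,x_i)=(y,x_i),\qquad (z,x_i)=0,\qquad (z,q)=1 .$$

*Proof.* We have $L\cong U^4\oplus E_8(-1)^2$, where $U$ is the hyperbolic plane. In $U^j\oplus E_8(-1)^2$ with $j\ge2$, primitive vectors of equal square are related by an isometry (Eichler's criterion, [GHS, Proposition 3.3]). So any vector can be moved into the first copy of $U$.

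Applying this with $j=4,3,2$ gives a splitting $L=L'\oplus U$ with all $x_i\in L'$. Let $w,z$ be an isotropic basis of this $U$ with $(w,z)=1$, and let $y'$ be the component of $y$ in $L'$. Take $q=y'+w-\frac12(y')^2z$. ∎

**Proposition 6.** *If $g\in O(L)$ and $v,gv\in V$, then $[gv]=g[v]$.*

*Proof.* The isometry $D(r,c,s)=(r,-c,s)$ preserves $V$ and reverses orientation. Writing $g=(gD)D$ if necessary, we may assume that $\varepsilon(g)=1$.

Put $p_0=p$ and $p_3=g^{-1}p$. We construct isotropic vectors $p_1,p_2$ such that, with $r_i=(v,p_i)$,
$$(p_i,p_{i+1})=-1\quad(i=0,1,2),\qquad r_1\ge s_0(r_0),\qquad r_2\ge\max\{s_0(r_1),s_0(r_3)\}.$$
Note that $r_0$ and $r_3$ are the ranks of $v$ and $gv$, so they are positive.

First take $y=\sigma p+tp$ with $t\gg0$. Then $(y,p_0)=-1$ and $(y,v)\gg0$. Lemma 5, applied to $p_0,p_3,v$ and $y$, gives $p_1$. It also gives a vector $z$ orthogonal to $p_3$ and $v$, with $(z,p_1)=1$.

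Next take $y=g^{-1}(\sigma p+t'p)$ with $t'\gg0$. Then $(y,p_3)=-1$ and $(y,v)\gg0$. Adding a multiple of $z$, we also arrange that $(y,p_1)=-1$. Lemma 5, applied to $p_1,p_3,v$ and this $y$, gives $p_2$.

Each pair $p_i,p_{i+1}$ spans a hyperbolic plane. Its orthogonal complement is even unimodular of signature $(3,19)$, hence isometric to $\Lambda$. So there is $a_i\in O(L)$ with $a_ip_i=p$ and $a_ip_{i+1}=\sigma p$. Composing with $D$ if necessary, we arrange that $\varepsilon(a_i)\equiv i\pmod 2$. Then
$$g=(ga_2^{-1}\sigma)\cdot\sigma\cdot(a_2a_1^{-1}\sigma)\cdot\sigma\cdot(a_1a_0^{-1}\sigma)\cdot\sigma\cdot(a_0).$$
The four factors in parentheses fix $p$ and preserve orientation.

The successive images of $v$ are the vectors $a_iv=(r_i,c_i,r_{i+1})$ and $\sigma a_iv$, and finally $gv$. They all lie in $V$, since $c_i^2=v^2+2r_ir_{i+1}>0$. Lemma 4 therefore handles the four factors in parentheses. Lemma 3, applied to $a_0v$, $a_1v$ and $\sigma a_2v$, handles the three copies of $\sigma$. ∎

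**Proof of Theorem A.** We claim that for every marked triple there is $a\in O(L)$ with
$$av\in V\qquad\text{and}\qquad a[M,u]=[av].$$
To prove this, we may replace the triple by any other whose vector and class are obtained from it by applying one isometry. We do so three times.

First, if $v=(0,0,1)$, replace points by their ideal sheaves. By (3), this applies the orientation-preserving isometry $D\sigma$. So we may assume that $r>0$ or $d>0$.

Second, twist by $tH$ with $t\gg0$. This preserves stability, $r$ and $k=(cH)^2/(2H^2)-rs$. It makes $d>0$ and $s/d$ arbitrarily large. After applying Corollary 2 and twisting again, we may assume that $r>0$, that $c$ is ample, and that all sheaves $E$ in $M$ are slope-stable for $H$.

Third, we change the polarisation. Write $\mu_H(F)=c_1(F)H/r(F)$. For $F\subset E$ with $0<r(F)<r$, we have $\mu_H(F)-\mu_H(E)\le-1/r^2$. The difference $\mu_c(F)-\mu_c(E)$ is bounded above uniformly, because the sheaves $E$ form a bounded family. So for $t\gg0$, every $E(tH)$ is slope-stable for its own first Chern class $c'=c+rtH$. By (F2), $c'$ is suitable and $M\cong M_{c'}(e^{tH}v)$. This proves the claim.

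Choose such isometries $a_1,a_2$ for the two given triples. By Proposition 6,
$$a_2g[M_1,u_1]=a_2ga_1^{-1}[a_1v_1]=[a_2v_2]=a_2[M_2,u_2].$$
Hence $g[M_1,u_1]=[M_2,u_2]$. ∎

## 6. Proof of Theorem B

Let $\psi$ be any ring isomorphism with $(\psi\otimes g)u_1=e^\ell u_2$. By (F3), $(\psi\otimes1)\gamma(g)$ is the class of the diagonal of $M_2$. Hence $\gamma_g=t\psi$, where $t$ is defined by $\int_{M_1}=t\int_{M_2}\circ\,\psi$.

Theorem A supplies one such isomorphism, $\psi=fD^{\varepsilon(g)}$. It has $t=1$, because $m$ is even. So $\gamma_g=fD^{\varepsilon(g)}$ for every choice of the $u_i$. For any other $\psi$, evaluating at $1$ gives $t=1$ again. This proves part 1 and the uniqueness in part 2.

The equation in part 2 can be written as
$$\gamma_g(u_1,x)=e^\ell\,(u_2,gx)\qquad\text{for all }x\in\widetilde H(S_1). \tag{4}$$
Choose $x$ with $(v_1,x)=1$. If the $u_i$ come from classes $\mathsf e_i$, then $(u_1,x)$ and $(u_2,gx)$ are Chern characters of integral $K$-classes of rank one. The degree two part of (4) determines $\ell$ and shows that it is integral. Since $H^2(M_2,\mathbb Z)$ is torsion-free, $\ell$ determines a unique line bundle.

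The composition laws in part 3 follow from uniqueness. Parallel transport preserves Chern classes. So does $D$, because the odd Chern classes of a holomorphic symplectic manifold are torsion.

For part 4, take the $u_i$ algebraic. If $g$ is a Hodge isometry, then $\gamma(g)$ is a Hodge class by its definition. An orientation-preserving Hodge isometry of Mukai lattices is induced by a Fourier–Mukai kernel [HS, Theorem 0.1]. Convolve this kernel with the universal sheaf on $M_1\times S_1$. By Grothendieck–Riemann–Roch, $((D\otimes g)u_1,u_2)$ is the Chern character of minus the relative $\operatorname{Ext}$ class from the result to the universal sheaf on $M_2\times S_2$. If there are no universal sheaves, use instead rational algebraic $K$-classes with Mukai vectors $u_i$. ∎

## 7. Proof of Theorem C

By Theorem B, $\operatorname{mon}$ is a homomorphism into $\operatorname{Mon}(M)$. By (4) and (F1), $\operatorname{mon}(g)$ acts on $H^2$ as $(-1)^{\varepsilon(g)}g$.

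Suppose first that $v^2=0$. Then $M$ is a K3 surface, so $\operatorname{Mon}(M)\subset O(v^\perp/\mathbb Zv)$. The vector $v$ lies in a hyperbolic plane, so $\Gamma_v$ surjects onto $O(v^\perp/\mathbb Zv)$. Thus $\operatorname{mon}(\Gamma_v)$ has index at most two, and it is normal. From now on assume $v^2>0$.

**The kernel $Z$ of $\operatorname{Mon}(M)\to O(H^2)$ is finite.** Put $n=m/2$, and let $\omega$ be the symplectic form of $M$. The bundle isomorphisms $\omega^j\wedge:\Omega^{n-j}\to\Omega^{n+j}$ give isomorphisms $H^{n-j,q}\to H^{n+j,q}$. So, up to indexing, the Hodge filtration on $H^*(M,\mathbb C)$ is the weight filtration of the nilpotent operator $\omega\cup{}$. This consequence of Fujiki's holomorphic Lefschetz theorem is well known; see [HM].

A nilpotent operator determines its weight filtration [De, 1.6.1]. Since $Z$ commutes with $\omega\cup{}$, it preserves the Hodge structure. It also fixes an ample class, so it preserves the positive definite Hodge–Riemann form. As it preserves a lattice, it is finite.

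**Finite index.** Extend each $a\in O(v^\perp)$ to $\widetilde H(S)_{\mathbb Q}$ by $av=v$. Orthogonal projection maps $\widetilde H(S)$ onto $(v^\perp)^*$. So $a$ preserves $\widetilde H(S)$ exactly when it acts trivially on the finite group $(v^\perp)^*/v^\perp$. Thus $\Gamma_v$ is normal of finite index in $O(v^\perp)$. On the subgroup $\ker\varepsilon\subset\Gamma_v$, the operator $\operatorname{mon}(g)$ restricts to $g$ on $H^2$. Since $Z$ is finite, $\operatorname{mon}(\Gamma_v)$ has finite index in $\operatorname{Mon}(M)$.

**Normality.** Let $f\in\operatorname{Mon}(M)$ act on $H^2=v^\perp$ as $a$. For $g\in\Gamma_v$, put
$$z(g)=f\operatorname{mon}(g)f^{-1}\operatorname{mon}(aga^{-1})^{-1}=f\gamma_gf^{-1}\gamma_{aga^{-1}}^{-1}\in Z .$$
We show that $z(g)=1$ for all $g$.

The set $\Gamma'=\{g:z(g)=1\}$ is the subgroup on which two homomorphisms agree, and the fibres of $z$ are its cosets. So $\Gamma'$ has finite index. By Borel's density theorem [B], its Zariski closure contains $SO(v^\perp)$. In particular it acts absolutely irreducibly on $v^\perp_{\mathbb Q}$.

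Since $v^2\ne0$, we can normalise $u$ so that $(u,v)$ has no component of degree two. Taking $x=v$ in (4) gives $\ell=0$, so
$$\gamma_g(u,x)=(u,gx).$$
Let $I=H^{>0}(M,\mathbb Q)$. By (F3), each graded piece $Q$ of $I/I^2$ is a $\Gamma_v$-equivariant quotient of $\mathbb Qv\oplus v^\perp_{\mathbb Q}$. So $Q$ is the sum of some of these two summands, and $a$ acts on it too.

On $Q$, the operator $a^{-1}f$ commutes with $\Gamma'$. By Schur's lemma it is a scalar on each summand, so it commutes with all of $\Gamma_v$. Thus every $z(g)$ acts trivially on $I/I^2$. Being a ring automorphism, it acts trivially on each $I^j/I^{j+1}$, so it is unipotent. It also has finite order, so $z(g)=1$. Therefore
$$f\operatorname{mon}(g)f^{-1}=\operatorname{mon}(aga^{-1}),$$
and $\operatorname{mon}(\Gamma_v)$ is normal. ∎

**Remark.** For $v^2>0$, the proof identifies the image of $\operatorname{mon}(\Gamma_v)$ in $O(H^2(M,\mathbb Z))$. It is the group of orientation-preserving isometries that act by $\pm1$ on the discriminant group.

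## References

- [B] A. Borel, *Density and maximality of arithmetic subgroups*, J. reine angew. Math. 224 (1966).
- [Bo] A. Bottini, *Stable sheaves on K3 surfaces via wall-crossing*, arXiv:2103.09661.
- [De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
- [GHS] V. Gritsenko, K. Hulek, G. K. Sankaran, *Abelianisation of orthogonal groups and the fundamental group of modular varieties*, J. Algebra 322 (2009).
- [HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge, 2010.
- [HM] D. Huybrechts, M. Mauri, *On type II degenerations of hyperkähler manifolds*, arXiv:2108.01587.
- [HS] D. Huybrechts, P. Stellari, *Proof of Căldăraru's conjecture*, Adv. Stud. Pure Math. 45 (2006).
- [Hu] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge, 2016.
- [KLS] D. Kaledin, M. Lehn, Ch. Sorger, *Singular symplectic moduli spaces*, Invent. Math. 164 (2006).
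- [M02] E. Markman, *Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces*, J. reine angew. Math. 544 (2002).
- [M08] E. Markman, *On the monodromy of moduli spaces of sheaves on K3 surfaces*, J. Algebraic Geom. 17 (2008); arXiv:math/0305042.
- [M10] E. Markman, *Integral constraints on the monodromy group of the hyperkähler resolution of a symmetric product of a K3 surface*, Internat. J. Math. 21 (2010).
- [M11] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, arXiv:1101.4606.
- [Mu] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984).
- [Ob] G. Oberdieck, *Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces*, SIGMA 18 (2022), 076.
- [OG] K. O'Grady, *The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface*, J. Algebraic Geom. 6 (1997).
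- [OPR] C. Onorati, A. Perego, A. Rapagnetta, *Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces*, arXiv:2309.10397.
- [Y01] K. Yoshioka, *Moduli spaces of stable sheaves on abelian surfaces*, Math. Ann. 321 (2001).
- [Y] K. Yoshioka, *A note on Fourier–Mukai transform*, arXiv:math/0112267.
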